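# Optimal Federated Goodness-of-Fit Testing for Discrete Distributions under Record-Level Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study goodness-of-fit testing for a distribution on $d$ symbols when the data are held by $m$ servers, each of which must protect every individual record with differential privacy. The minimax rate was known for one server and for one record per server. The Gaussian approximation available for other distributed constraints does not preserve this form of privacy. For protocols with shared randomness, we determine the separation rate up to constants for every alphabet size, every number of servers, and arbitrary unequal sample sizes and privacy parameters $\epsilon_j\le1$. For identical servers, we show that sequential interaction does not improve this rate. We also determine the rate without shared randomness, up to constants outside one region and up to a logarithm inside it. That region has no Gaussian counterpart: at a fixed separation, a second record per server lowers the required number of servers from order $d^{3/2}$ to order $d^{4/3}$. Rates for federated density testing follow.

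## 1 Introduction

Hospitals, banks and statistical agencies often wish to test a hypothesis on their combined data without trusting a common curator. Each institution holds records on many people, and its obligation is to each of them. The corresponding formal requirement is *record-level* differential privacy: the message of a server should change little in distribution when one of its records changes [9, 13, 20]. With one server this is the central model of privacy. With one record per server it is the local model.

Uniformity testing is understood at both of these extremes [1, 4]. Between them, Cai, Chakraborty and Vuursteen [9] found the rates for Gaussian observations, up to logarithmic factors. Vuursteen [25] used Le Cam's theory to carry Gaussian results over to discrete distributions when each server holds $n$ observations and $md\log d/\sqrt n\to0$. That argument covers bandwidth constraints, and privacy of a server's sample as a whole. As explained in [25, Appendix A.2], it does not cover record-level privacy, because a kernel between two experiments need not map neighbouring data sets to neighbouring data sets.

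In this paper we solve the record-level problem directly, with no condition relating $m$, $n$ and $d$.

- With shared randomness, we give a criterion for testability that is sharp up to constants. It allows each server its own sample size and privacy level (Theorem 1).
- Without shared randomness, we find a new phase. Servers can privately *verify* that a fixed sketch has not missed the signal, and this partly replaces the random choice of the sketch. We prove a corresponding lower bound (Theorem 2).
- The discrete rates agree with the Gaussian ones when $n\ge d$, and can differ from them polynomially when $n<d$.

Section 2 formulates the problem, and Section 3 states the results. Section 4 outlines the proofs, and Section 5 compares the discrete and Gaussian models. We close with a discussion. Complete proofs are in the appendix.

### 1.1 Related work

The unconstrained rate is due to Paninski [22]. The central model was studied in [4, 5] and settled in [4]. The local model was settled in [1, 3], and for sequential protocols in [2, 6, 8]. Smooth alternatives are treated in [18] for the local model and in [17] for central two-sample testing. For several records per server, [10] gives tests that protect the whole local sample, and [11, 24] consider bandwidth constraints. To our knowledge, the record-level rate for discrete distributions was open when both $m$ and $n$ exceed one.

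We use several ideas from this literature. Hiding the alternative from the leading eigenvectors of an information matrix comes from [3, 24]. Bounding the value of a new observation by the information already gathered appears in [2, 11]. Fisher information bounds under privacy appear in [7, 9], and Lemma 4 builds on the tensorization of strong data processing inequalities [23]. Our tests use a variant of the statistic of [4, 12], random hashing as in [1], and Lipschitz extension as in [16].

### 1.2 Notation and notions

We write $|v|$, $|v|_1$ and $|v|_\infty$ for vector norms, and $\|\cdot\|_p$ for $L_p$ norms of random variables. The squared Hellinger distance is $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. We write TV, KL and MI for total variation, relative entropy and mutual information, and $\log_+x=0\vee\log x$. Constants implied by $\lesssim$ and $\asymp$ depend only on the fixed parameters $\alpha$ and $R$ introduced below. The vector $X_{-a}$ is $X$ with its $a$-th entry removed.

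## 2 Problem formulation

### 2.1 The distributed framework

Server $j\in[m]$ holds $X^{(j)}\in[d]^{n_j}$, where $d\ge2$. All records are independent with common law $q$.

**Definition 1.** In a *shared randomness protocol*, server $j$ draws a message $Y^{(j)}$ from a Markov kernel $K^j(\cdot\mid X^{(j)},U)$, where $U$ is independent of the data. A test $\Psi\in\{0,1\}$ is computed from $U$ and the messages. In a *local randomness protocol*, $U$ is constant. In a *sequential protocol*, $K^j$ may also depend on $Y^{(1)},\dots,Y^{(j-1)}$.

**Definition 2.** A protocol is *record-level $(\epsilon_j,\delta_j)_{j\le m}$-private* if
$$K^j(A\mid x,\cdot)\le e^{\epsilon_j}K^j(A\mid x',\cdot)+\delta_j$$
for every $j$, every event $A$, every value of the remaining arguments, and all $x,x'$ that differ in one record.

We assume $0<\epsilon_j\le1$ throughout, and put
$$T_j=n_j\epsilon_j^2,\qquad \gamma_j=T_j\wedge1,\qquad t_j=\lceil T_j\rceil\wedge d .$$
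Informally, server $j$ can report $t_j$ coordinates of its histogram, each with efficiency $\gamma_j$. Note that $t_j\le n_j$ and $\gamma_jt_j\le2T_j$. When the servers are identical, we drop the index and write $\mu=m\gamma$.

### 2.2 Distributed goodness-of-fit testing

Let $q_0$ be the uniform law. For $R\in(1,\infty]$, let $\mathcal F_R$ consist of the laws with $\max_xq(x)/\min_xq(x)\le R$. This is the class used in [25] when $R<\infty$, and $\mathcal F_\infty$ is the whole simplex. The risk at separation $\rho$ is
$$\mathbb P_{q_0}(\Psi=1)+\sup\{\mathbb P_q(\Psi=0):q\in\mathcal F_R,\ |q-q_0|_1\ge\rho\}.$$
We say that a class of protocols has *squared separation rate* $r$ if, for every $\alpha\in(0,1)$, there are constants $c,C$ with the following properties.

- If $Cr\le\rho^2\le1$, some protocol with all $\delta_j=0$ has risk at most $\alpha$.
- If $\rho^2\le c(r\wedge1)$, every protocol with all $\delta_j\le\epsilon_j^2/d$ has risk at least $1-\alpha$.

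## 3 Minimax rates under record-level privacy

With shared randomness, testability is governed by two quantities:
$$\mathcal L=\sum_j\min\Big\{\frac{n_j^2\rho^4}{d},\ \frac{n_j^3(n_j\wedge d)\epsilon_j^2\rho^4}{d^2},\ n_j^2\epsilon_j^2\rho^2\Big\},\qquad
\mathcal C=\frac{\rho^4}{d^2}\sum_{i\ne j}\gamma_in_i\,\gamma_jn_j\,(t_i\wedge t_j).$$
The first adds up the evidence that each server can find in its own data. The second measures the evidence from comparing two servers, which takes place at the resolution of the weaker one.

**Theorem 1.** *Let $\alpha\in(0,1)$ and $R\in(1,\infty]$. There are constants $c,C>0$ such that the following hold for all $d$, $m$, $(n_j,\epsilon_j)_{j\le m}$ and $\rho\in(0,1]$.*

1. *If $\mathcal L+\mathcal C\ge C$, some shared randomness protocol with $\delta_j=0$ has risk at most $\alpha$.*
2. *If $\mathcal L+\mathcal C\le c$ and $\rho\le c$, every shared randomness protocol with $\delta_j\le\epsilon_j^2/d$ has risk at least $1-\alpha$. For identical servers, the same holds for every sequential protocol.*

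Goldreich's reduction [14] randomizes each record separately and so preserves privacy. Part 1 with $R=\infty$ therefore extends to any simple null hypothesis.

For identical servers, define
$$r_{\rm loc}=\frac{\sqrt d}{\sqrt m\,n}+\frac{d}{\sqrt m\,n^{3/2}\sqrt{n\wedge d}\;\epsilon}+\frac1{mn^2\epsilon^2},\qquad r_{\rm SR}=\frac{d}{\mu n\sqrt t}.$$

**Corollary 1.** *For identical servers, shared randomness protocols and sequential protocols both have squared separation rate $r_{\rm loc}\wedge r_{\rm SR}$.*

For $m=1$ this is the central rate of [4], with all four of its regimes. For $n=1$ it is the local rate $d/(m\epsilon^2)$ of [1].

We now remove the shared randomness. Put
$$r_{\rm LR}=r_{\rm SR}\cdot\min\big\{(d/t)^{1/2},\ (\mu\vee1)^{1/4}\big\}.$$
Let $\Lambda=1+(n\wedge\log d)/\sqrt t$ in the region $n^2\le\mu<(d/t)^2$, and let $\Lambda=1$ elsewhere.

**Theorem 2.** *Let $\alpha\in(0,1)$ and $R\in(1,\infty)$. There are constants $c,C>0$ such that the following hold for all identical servers with $n\ge2$.*

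1. *If $C(r_{\rm loc}\wedge\Lambda r_{\rm LR})\le\rho^2\le1$, some local randomness protocol with $\delta=0$ has risk at most $\alpha$.*
2. *If $\rho^2\le c(1\wedge r_{\rm loc}\wedge r_{\rm LR})$, every local randomness protocol with $\delta\le\epsilon^2/d$ has risk at least $1-\alpha$.*

The bounds match up to constants outside the region above. Inside it, they match up to constants if $n$ is bounded or $n\epsilon^2\ge\log^2d$, and up to a factor $\log d$ in general.

The factor $(d/t)^{1/2}$ is the familiar cost of lacking shared randomness [1, 9]. The factor $\mu^{1/4}$ is new. With one record per server, local randomness protocols need $m\epsilon^2\asymp d^{3/2}\rho^{-2}$ [1]. With two records, Theorem 2 gives
$$m\epsilon^2\asymp\min\{d^{4/3}\rho^{-8/3},\ d^{3/2}\rho^{-2}\}.$$

The results extend to densities on $[0,1]$. Fix $s,M>0$ and $R\in(1,\infty)$. Consider testing $f=1$ against densities with $\|f-1\|_{L_1}\ge\rho$, $R^{-1}\le f\le R$ and Sobolev norm $\|f-1\|_{H^s}\le M$.

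**Corollary 2.** *For identical servers and $\delta=0$, shared randomness protocols and sequential protocols have squared separation rate*
$$\inf_{d\ge2}\{(r_{\rm loc}\wedge r_{\rm SR})(d)+d^{-2s}\},$$
*with constants that also depend on $s$ and $M$. For local randomness protocols and $n\ge2$, the same holds with $r_{\rm LR}$ in place of $r_{\rm SR}$, up to a factor $n\wedge\log(mn)$ in the upper bound.*

For example, with $n=2$ and local randomness, $\rho\asymp(m\epsilon^2)^{-3s/(8s+4)}$ for $s<1/4$, and $\rho\asymp(m\epsilon^2)^{-2s/(4s+3)}$ for $s\ge1/4$.

## 4 Deriving the minimax rates

Privacy enters the lower bounds only through the following inequality, proved in Appendix A.

**Lemma 1.** *Let $Y$ be generated from a random data set $X$, over an alphabet of size $d$, by a record-level $(\epsilon,\delta)$-private kernel with $\delta\le\epsilon^2/d$. Suppose that, given $X_{-a}$, each value of $X_a$ has probability at least $1/(2d)$. If $\mathbb E[f(X)\mid X_{-a}]=0$, then*
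$$\big\|\mathbb E[f(X)\mid Y]\big\|_2\lesssim\epsilon\,\big\|\mathbb E[\,|f(X)|\mid X_{-a}]\big\|_2 .$$

The right-hand side involves a conditional $L_1$ norm. This makes rare events, such as collisions in a sparse sample, difficult to report privately.

For Theorem 1 we perturb $q_0$ by random signs. We compare the conditional law of each message with its null law in two steps. The first replaces the posterior of the signs by the prior, at total cost $\mathcal C$. The second replaces the prior mixture by the null, at total cost $\mathcal L$.

Without shared randomness, the alternative can avoid the $k$ directions that the protocol measures best. Doing so leaves a trace: these directions receive less than their share of the energy of the perturbation. A server with two or more records can detect the deficit with a quadratic statistic of low sensitivity. The balance between the two effects occurs at $k\asymp t\sqrt\mu$ and gives the factor $\mu^{1/4}$. Our test uses character sums to construct the quadratic statistic. Our lower bound uses hypercontractivity to show that statistics of higher degree do no better.

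## 5 Comparison with the Gaussian model

Suppose instead that the records are $N(f,I_d)$ and that the alternative is $|f|\ge\rho$. Up to logarithms, the rates of [9], restated in [25, Appendix C], are obtained from ours by two changes. One replaces $n\wedge d$ by $d$ in $r_{\rm loc}$, and one drops the second entry of the minimum in $r_{\rm LR}$.

For $n\ge d$, neither change affects the order of the rate (see Case 3 in Appendix C.3). The Gaussian formulas therefore remain correct far outside the regime $md\log d\ll\sqrt n$.

For $n<d$ they can fail by a polynomial factor. Fix $\rho$, and take $n\asymp\sqrt d$ and $\epsilon^2\asymp1/n$. A polylogarithmic number of servers then suffices in the Gaussian model, while the discrete model needs $m\asymp\sqrt d$ even with shared randomness. Thus record-level private protocols cannot be transferred between the two models in general.

## 6 Discussion

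Theorem 1 gives a single criterion that covers the central model, the local model and any combination of curators and individual users. Theorem 2 shows that additional local records can partly replace shared randomness.

Some questions remain. We do not know whether the factor $\Lambda$ is necessary. Theorem 2 and the sequential lower bound are stated for identical servers, and the test in Theorem 2 uses $R<\infty$. We have not treated protocols in which a server speaks repeatedly, nor privacy parameters larger than one.

## A The information in one private message

**Proof of Lemma 1.** Condition on $X_{-a}$. Let $\omega$ be the conditional law of $X_a$, and let $K_x$ be the law of $Y$ when $X_a=x$. Put $\bar K=\sum_x\omega(x)K_x$ and $k_x=dK_x/d\bar K\le2d$. Privacy gives
$$\int(k_x-e^\epsilon)_+\,d\bar K\le\delta,\qquad\int(e^{-\epsilon}-k_x)_+\,d\bar K\le\delta .$$
Hence $\int(k_x-1)^2d\bar K\lesssim\epsilon^2+d\delta\lesssim\epsilon^2$. Since $f$ is conditionally centred,
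$$\mathbb E[f\mid Y,X_{-a}]=\sum_x\omega(x)f(x,X_{-a})(k_x(Y)-1).$$
Apply Minkowski's inequality to this sum, and then Jensen's inequality to remove the conditioning on $X_{-a}$. ∎

In Appendices A and B, the alphabet is $[d]\times\{-1,1\}$ and the records are $X_a=(I_a,\sigma_a)$. This costs only constants. Indeed, doubling $d$ changes all rates by bounded factors. An odd alphabet is reached by replacing each record with an extra symbol with probability $1/(2d+1)$, which preserves privacy.

Let $\kappa=\min\{1/2,(R-1)/(R+1)\}$, with $\kappa=1/2$ if $R=\infty$, and assume $\rho\le\kappa$. Define
$$q_\theta(i,\sigma)=\frac{1+\rho\sigma\theta_i}{2d},\qquad\theta\in\Theta=\{\theta\in\mathbb R^d:\rho|\theta|_\infty\le\kappa\}.$$
Then $q_\theta\in\mathcal F_R$ and $|q_\theta-q_0|_1=\rho|\theta|_1/d$. Let $\pi$ be the uniform law on $\{-1,1\}^d$.

For the rest of this appendix, fix one server, together with the values of $U$ and of any earlier messages. Put $\lambda=n\rho^2/d$. Let $Q_\theta$ be the law of the message under $q_\theta$, and let $Q_\nu=\int Q_\theta\,d\nu(\theta)$. The Fisher information of the message is the quadratic form
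$$\mathcal I_\theta(v)=\Big\|\mathbb E_\theta\Big[\sum_a\frac{\rho\sigma_av_{I_a}}{1+\rho\sigma_a\theta_{I_a}}\,\Big|\,Y\Big]\Big\|_2^2 .$$

**Lemma 2.** *Let $\theta,\theta+v\in\Theta$.*

1. *If $\mathbb E_\theta f=0$, then $\|\mathbb E_\theta[f\mid Y]\|_2^2\lesssim\gamma\|f\|_2^2$.*
2. *We have $\mathcal I_\theta(v)\lesssim\gamma\lambda|v|^2$, and $\mathcal I_\theta(e_i)\lesssim\gamma t\lambda/d$ for every $i$.*
3. *We have $H^2(Q_\theta,Q_{\theta+v})\le\sup_{0\le s\le1}\mathcal I_{\theta+sv}(v)$.*

**Proof.** Write $f=\sum_af_a$ as a sum of martingale differences along the records. By independence, $\mathbb E[f_a\mid X_{-a}]=0$. Lemma 1 gives
$$\|\mathbb E[f\mid Y]\|_2\lesssim\epsilon\sum_a\|f_a\|_2\le\epsilon\sqrt n\,\|f\|_2 .$$
Together with Jensen's inequality, this proves part 1.

The score in direction $v$ has variance at most $2\lambda|v|^2$, which gives the first bound in part 2. For $v=e_i$, each summand of the score has $L_1$ norm $\rho/d$. Lemma 1 then gives $\mathcal I_\theta(e_i)\lesssim(n\epsilon\rho/d)^2=T\lambda/d$. Finally, $\gamma\wedge(T/d)\le\gamma t/d$.

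Part 3 follows by differentiating the root density along the segment. ∎

**Lemma 3.** $H^2(Q_\pi,Q_0)\lesssim\min\{d\lambda^2,\ T(n\wedge d)\lambda^2,\ Td\lambda\}$.

**Proof.** For the raw data, the chi-square divergence of the mixture from the null is at most $\cosh^d\lambda-1\le e^{d\lambda^2/2}-1$. This gives the first bound.

For the other bounds, replace $\rho$ by $r\in[0,\rho]$ and draw $z\sim\pi$. Given $X_{-a}$, the record $X_a$ has law $(1+r\sigma\hat z_i)/(2d)$, where
$$\hat z_i=\mathbb E[z_i\mid X_{-a}]=\tanh\Big(\operatorname{artanh}(r)\sum_{b\ne a}\sigma_b\mathbf 1\{I_b=i\}\Big).$$
The score of the mixture with respect to $r$ is $\sum_a\sigma_a\hat z_{I_a}/(1+r\sigma_a\hat z_{I_a})$, where $\hat z$ depends on $a$. Given $X_{-a}$, the $a$-th summand is centred and has $L_1$ norm $|\hat z|_1/d$.

We have $|\hat z|_1/d\le1\wedge(2\rho n/d)$. Also $\mathbb E\hat z_i^2\le1\wedge4(\lambda+\lambda^2)\lesssim\lambda$. Applying Lemma 1 and integrating over $r$ gives
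$$H(Q_\pi,Q_0)\lesssim\epsilon n\rho\,\min\{1,\ \rho n/d,\ \sqrt\lambda\}.$$
Squaring proves the lemma. ∎

**Lemma 4.** *For every law $\nu$ on $\{-1,1\}^d$, we have $H^2(Q_\nu,Q_\pi)\lesssim\gamma\lambda\,\mathrm{KL}(\nu\|\pi)$.*

**Proof.** Put $b_i=\mathbb E_\nu[z_i\mid z_{<i}]$. The chain rule and Pinsker's inequality give $\sum_i\mathbb E_\nu b_i^2\le2\,\mathrm{KL}(\nu\|\pi)$. For any laws $P_\pm$,
$$\chi^2\Big(\tfrac{1+b}2P_++\tfrac{1-b}2P_-\,\Big\|\,\tfrac12(P_++P_-)\Big)\le b^2H^2(P_+,P_-).\tag{1}$$

Suppose that $T\ge1$. We bound the relative entropy between the laws of the raw data. Condition on the labels $I_1,\dots,I_n$, which are independent of $z$. Let $V_i$ be the vector of the $N_i$ signs with label $i$. Under $\pi$, the $V_i$ are independent.

Apply the chain rule to $V_1,\dots,V_d$. By convexity, the $i$-th term does not decrease if we condition on $z_{<i}$ in place of $V_{<i}$. By (1), it is then at most a constant times $N_i\rho^2\,\mathbb E_\nu b_i^2$. Since $\mathbb EN_i=n/d$, the claim follows.

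Suppose that $T<1$. Under $\nu_i$, let the first $i$ coordinates follow $\nu$ and let the others be independent and uniform. By (1), joint convexity of $\chi^2$ and Lemma 2,
$$H^2(Q_{\nu_i},Q_{\nu_{i-1}})\lesssim(T\lambda/d)\,\mathbb E_\nu b_i^2 .$$
Sum the Hellinger distances over $i$ and apply the Cauchy–Schwarz inequality. ∎

## B Proofs of the lower bounds

If a prior is supported on the alternative, the risk is at least $1-\mathrm{TV}(\mathbb P_{\rm mix},\mathbb P_0)$. Here $\mathbb P_{\rm mix}$ and $\mathbb P_0$ are the laws of the transcript under the prior and under the null.

### B.1 Proof of Theorem 1, part 2

Take $\theta=z\sim\pi$, and put $a_j=\gamma_j\lambda_j$. If the protocol is not sequential, relabel the servers so that $t_1\le\dots\le t_m$. Let $Y_{<j}$ denote $U$ together with the first $j-1$ messages.

By Lemmas 2 and 7(a), flipping one coordinate of $z$ moves the law of $Y_{<j}$ by at most a constant times $d^{-1}\sum_{i<j}a_it_i$ in squared Hellinger distance. Lemma 8(b) then gives
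$$\mathrm{MI}(z;Y_{<j})\lesssim\sum_{i<j}a_it_i .$$

Under $\mathbb P_{\rm mix}$, the conditional law of $Y^{(j)}$ given $Y_{<j}$ is $Q^j_\nu$, where $\nu$ is the posterior of $z$. Moreover, $\mathbb E\,\mathrm{KL}(\nu\|\pi)=\mathrm{MI}(z;Y_{<j})$. The bound in Lemma 3 is the $j$-th term of $\mathcal L$. Lemmas 3 and 4 therefore give
$$\mathbb E_{\rm mix}\sum_jH^2(Q^j_\nu,Q^j_0)\lesssim\mathcal L+\sum_{i<j}a_ia_jt_i=\mathcal L+\mathcal C/2 .$$
The last equality uses our ordering or, in the sequential case, the equality of all $t_j$. By Lemma 7(b), $\mathrm{TV}(\mathbb P_{\rm mix},\mathbb P_0)\lesssim(\mathcal L+\mathcal C)^{1/3}$. ∎

### B.2 Proof of Theorem 2, part 2

The constant $c$ is chosen sufficiently small at the end. Implied constants do not depend on it.

**Step 1: the regime.** The assumption $\rho^2\le c\,r_{\rm loc}$ gives $\mathcal L\lesssim c$. Also $\mathcal C\le(\rho^2/r_{\rm SR})^2$. By Theorem 1, we may therefore assume $\rho^2\ge c_1r_{\rm SR}$, for a constant $c_1$ that does not depend on $c$. Since $\rho^2\le c\,r_{\rm LR}$, this forces $\mu>1$. Put
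$$S=\mu t\lambda=\sqrt t\,\rho^2/r_{\rm SR}\ge c_1,\qquad k=S^2/c\ge1 .$$
The two entries of the minimum in $r_{\rm LR}$ give
$$k\le cd,\qquad\mu\lambda^2k\le c^3.\tag{2}$$

Since $mT\lambda\ge S/2\gtrsim1$, the third entry of the minimum in $\mathcal L$ cannot be the small one. Hence
$$\min\{\mu d\lambda^2,\ mTn\lambda^2\}\lesssim c,\qquad d\lambda^2\lesssim c.\tag{3}$$
The second bound follows from the first. Either use $\mu>1$, or use $d\lambda^2=\rho^2n\lambda\lesssim mTn\lambda^2$.

Finally, $\mu\lambda=\sqrt{ck}/t$ and $t\le n$, so (2) gives $\rho^2k/d=k\lambda/n\le c^{5/2}k^{-1/2}$. We also have $\rho^2k/d\le ck/d$. Multiplying the square of the first bound by the second yields
$$\rho^2k/d\le c^2d^{-1/3}.\tag{4}$$

**Step 2: the prior.** Without shared randomness, $\mathcal I=\sum_j\mathcal I_0^j$ is a fixed matrix. By Lemma 2, its diagonal entries are at most $C_0S/d$ for a constant $C_0$. Let $\Pi$ project onto its eigenspaces with eigenvalue above $C_0S/k$, and put $\Pi^\perp=I-\Pi$. Since $\Pi\preceq k\mathcal I/(C_0S)$,
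$$\Pi_{ii}\le k/d,\qquad\operatorname{rank}\Pi\le k,\qquad\mathcal I(\Pi^\perp v)\lesssim(S/k)|v|^2.\tag{5}$$

Define
$$G_0=\{z:\rho|\Pi z|_\infty\le\kappa/4\},\qquad G=G_0\cap\{z:|\Pi z|^2\le d/4\}.$$
Hoeffding's inequality and (4) give $\pi(G_0^c)\le1/(4d)$. Markov's inequality and (2) then give $\pi(G)\ge1/2$.

Our prior is the law of $\theta=\Pi^\perp z$ when $z\sim\pi_G=\pi(\cdot\mid G)$. On $G$ we have $\theta\in\Theta$ and $|\theta|_1\ge d/2$. The separation is thus at least $\rho/2$, which suffices after adjusting $c$.

**Step 3: one message.** The likelihood ratio of a server's data is $L_\theta=\prod_a(1+\rho\sigma_a\theta_{I_a})$. We regard it as a polynomial in $\theta\in\mathbb R^d$.

**Lemma 5.** *Let $F:\{-1,1\}^d\to[0,e^{1/\lambda}]$ satisfy $\mathbb E_\pi F\le1$ and $\mathbb E_\pi F\log_+F\le\sqrt k$. Put $u=\mathbb E_\pi[Fz]$. Then, for every $j$,*
$$\Big\|\mathbb E_0\big[\mathbb E_\pi F(z)(L_{\Pi^\perp z}-1)\,\big|\,Y^{(j)}\big]\Big\|_2^2\lesssim\mathcal I^j_0(\Pi^\perp u)+c/m .$$

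**Proof.** By Lemma 8(a) and (2), $\lambda|u|^2\lesssim\lambda\sqrt k\le1$. For a signed measure $\nu$ on $\mathbb R^d$, define the seminorm
$$\|\nu\|_\lambda^2=\iint e^{\lambda\langle\theta,\theta'\rangle}d\nu(\theta)\,d\nu(\theta')=\sum_{r\ge0}\frac{\lambda^r}{r!}\Big|\int\theta^{\otimes r}d\nu\Big|^2 .$$
Since $\mathbb E_0L_\theta L_{\theta'}=(1+\lambda\langle\theta,\theta'\rangle/n)^n$, comparing coefficients gives $\|\int L_\theta\,d\nu\|_2\le\|\nu\|_\lambda$. Pushing $\nu$ forward by an orthogonal projection does not increase the seminorm.

Write the Walsh expansion of $F$ as $\ell+F_{\ge2}$, where $\ell(z)=F_0+\langle u,z\rangle$ and $F_0=\mathbb E_\pi F$. Let $\mathsf N$ be the standard Gaussian law on $\mathbb R^d$, and put $v=\Pi^\perp u$. Define
$$\nu=\Pi^\perp_\#(F\pi),\qquad\nu_*(dg)=(F_0+\langle v,g\rangle)\,\mathsf N(dg).$$
These measures have the same total mass. We first show that
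$$\|\nu-\nu_*\|_\lambda^2\lesssim k\lambda^2.\tag{6}$$
Since $\Pi^\perp_\#(\ell\,\mathsf N)=\Pi^\perp_\#\nu_*$, it suffices to bound three terms.

*The term $F_{\ge2}\pi$.* The kernel $e^{\lambda\langle z,z'\rangle}$ is diagonal in the Walsh basis, with eigenvalues $\cosh^d\lambda\,\tanh^{|A|}\lambda$. These are at most a constant times $\lambda^{|A|}$, by (3). Hence
$$\|F_{\ge2}\pi\|_\lambda\lesssim\sup_\phi\mathbb E_\pi F\phi,\qquad\phi=\sum_{|A|\ge2}\lambda^{|A|/2}c_Az^A,\quad\sum_Ac_A^2=1 .$$
Put $p=\lceil1/\lambda\rceil$ and $\psi=|\phi|/(e^3\lambda)$. Lemma 8(c) gives $\|\psi\|_r\le e^{-3}r$ for $2\le r\le p$. Thus $\pi(\psi>x)\le e^{-3x}$ for $2\le x\le p$.

On $\{\psi\le p\}$, use $F\psi\le F\log_+F+e^\psi$. On $\{\psi>p\}$, use $F\psi\le e^pp(\psi/p)^p$. Taking expectations gives $\mathbb E_\pi F\psi\lesssim\sqrt k$. Therefore $\|F_{\ge2}\pi\|_\lambda\lesssim\lambda\sqrt k$.

*The term $\ell(\pi-\mathsf N)$.* Let $\zeta,\zeta'$ be independent, each Rademacher or standard normal. Then $\Gamma(\lambda)=\mathbb Ee^{\lambda\zeta\zeta'}$ equals $\cosh\lambda$, $e^{\lambda^2/2}$ or $(1-\lambda^2)^{-1/2}$. The corresponding inner product among $\ell\pi$ and $\ell\,\mathsf N$ is $F_0^2\Gamma^d+|u|^2\Gamma^{d-1}\Gamma'$.

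In all three cases $\Gamma=\exp(\lambda^2/2+O(\lambda^4))$ and $\Gamma'/\Gamma=\lambda(1+O(\lambda^2))$. By (3), each inner product equals
$$e^{d\lambda^2/2}(F_0^2+\lambda|u|^2)(1+O(\lambda^2)).$$
The leading terms cancel, so $\|\ell(\pi-\mathsf N)\|_\lambda^2\lesssim\lambda^2$.

*The term $\nu_*-\Pi^\perp_\#\nu_*$.* Both measures are products over the ranges of $\Pi^\perp$ and $\Pi$, with the same first factor. The squared seminorm is therefore
$$\|\Pi_\#^\perp\nu_*\|_\lambda^2\big((1-\lambda^2)^{-\operatorname{rank}\Pi/2}-1\big)\lesssim k\lambda^2 .$$
This proves (6).

By Lemma 2(1), replacing $\nu$ with $\nu_*$ costs at most a constant times $\gamma k\lambda^2\le c/m$. Now write
$$\int(L_\theta-1)\,d\nu_*=\rho\sum_a\sigma_av_{I_a}+\mathcal R .$$
The first term contributes $\mathcal I^j_0(v)$. We bound the contribution of $\mathcal R$ in two ways.

First, $\mathcal R$ involves only the terms with $r\ge2$ in the seminorm. Hence
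$$\|\mathcal R\|_2^2\le F_0^2\big((1-\lambda^2)^{-d/2}-1\big)+\lambda|v|^2\big((1-\lambda^2)^{-d/2-1}-1\big)\lesssim d\lambda^2 .$$
By Lemma 2(1), its contribution is at most a constant times $\gamma d\lambda^2$.

Second, put $\Phi(\theta)=F_0L_\theta+\partial_vL_\theta$, and let $g\sim\mathsf N$. Gaussian integration by parts gives $\mathcal R=\mathbb E_g\Phi(g)-\Phi(0)$. The heat equation then yields
$$\mathcal R=\rho^2\sum_{a<b}\sigma_a\sigma_b\mathbf 1\{I_a=I_b\}W_{ab},\qquad W_{ab}=\int_0^1\mathbb E_g\Phi_{-a,-b}(\sqrt s\,g)\,ds .$$
Here $\Phi_{-a,-b}$ is defined like $\Phi$, with records $a$ and $b$ omitted. The Gaussian computation above, with $\lambda$ replaced by $s\lambda$ and $v$ by $v/\sqrt s$, gives $\|W_{ab}\|_2\lesssim1$.

Given $X_{-b}$, the summand indexed by $(a,b)$ is centred and has $L_1$ norm $\rho^2|W_{ab}|/d$. By Lemma 1, the contribution of $\mathcal R$ is at most a constant times $(\epsilon n^2\rho^2/d)^2=Tn\lambda^2$.

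By (3), the smaller of the two bounds is at most a constant times $c/m$. ∎

**Step 4: the total information.**

**Lemma 6.** $\sum_j\mathbb E_{z\sim\pi_G}\mathrm{KL}(Q^j_{\Pi^\perp z}\|Q_0^j)\lesssim S$.

**Proof.** The $j$-th term is $\mathrm{MI}(z;Y^{(j)})$ plus the relative entropy of the mixture from $Q_0^j$. Apply Lemma 5 with $F=\mathbf 1_G/\pi(G)$, and then (5). The relative entropies sum to at most a constant times $S/k+c\lesssim S$.

For the mutual information, let $\theta(z)$ be the coordinatewise truncation of $\Pi^\perp z$ to $\Theta$. Mutual information is concave in the prior, and $\pi(G)\ge1/2$. Hence Lemma 8(b) gives
$$\mathrm{MI}(z;Y^{(j)})\lesssim\sum_i\mathbb E_\pi H^2(Q^j_{\theta(z)},Q^j_{\theta(z^{\oplus i})}),$$
where $z^{\oplus i}$ is $z$ with coordinate $i$ flipped. By Lemma 2, each Hellinger term is at most a constant times $\gamma\lambda$. The set $G_0^c$ thus contributes at most a constant times $\gamma\lambda$ to the sum.

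Let $z\in G_0$. For small $c$, no truncation occurs at $z$ or at its neighbours, and
$$\theta(z^{\oplus i})=\theta+v_i-2z_ie_i,\qquad\theta=\theta(z),\quad v_i=2z_i\Pi e_i .$$
The intermediate point $\theta+v_i$ also lies in $\Theta$. By Lemma 2, the step from $\theta+v_i$ to $\theta(z^{\oplus i})$ costs at most a constant times $\gamma t\lambda/d$.

For the step from $\theta$ to $\theta+v_i$, expand the likelihood ratio of the data as $\prod_a(1+h(X_a))$. Here $h$ is centred under $q_\theta$ and $n\mathbb E_\theta h^2\le2\lambda|v_i|^2\le1$. The linear term is the score. The terms of higher degree have total squared norm at most a constant times $\lambda^2|v_i|^4$. By Lemma 2(1),
$$H^2(Q^j_\theta,Q^j_{\theta+v_i})\le\chi^2(Q^j_{\theta+v_i}\|Q^j_\theta)\lesssim\mathcal I^j_\theta(v_i)+\gamma\lambda^2|v_i|^4 .$$
Now $\sum_i\mathcal I^j_\theta(v_i)\le4\operatorname{tr}\mathcal I^j_\theta\lesssim\gamma t\lambda$, and $\sum_i|v_i|^4\lesssim k$ by (5). Summing over $j$ gives a bound of order $S+\mu\lambda^2k\lesssim S$. ∎

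**Step 5: conclusion.** We define a modified law $\tilde{\mathbb P}$ recursively. Draw $z\sim\pi_G$. Let $F_j$ be the posterior density of $z$ with respect to $\pi$, given the first $j-1$ messages under $\tilde{\mathbb P}$. Draw $Y^{(j)}$ from $Q^j_{\Pi^\perp z}$ if
$$F_j(z)\le e^{1/\lambda}\quad\text{and}\quad\mathbb E_\pi F_j\log_+F_j\le\sqrt k,\tag{7}$$
and from $Q_0^j$ otherwise. Lemma 6 and the chain rule give
$$\tilde{\mathbb E}\log_+F_{m+1}(z)=\tilde{\mathbb E}\,\mathbb E_\pi F_{m+1}\log_+F_{m+1}\lesssim S.\tag{8}$$

The posterior $F_j$ is a martingale in the filtration of the messages, so $\mathbb E_\pi F_j\log_+F_j$ is a submartingale. When $z$ is added to the filtration, $1/F_j(z)$ is a supermartingale, so $\log_+F_j(z)$ is a submartingale. By Doob's inequality, (7) fails at some step with probability at most a constant times $\lambda S+S/\sqrt k\lesssim\sqrt c$. The original and modified processes can be coupled to agree until that step. Hence $\mathrm{TV}(\mathbb P_{\rm mix},\tilde{\mathbb P})\lesssim\sqrt c$.

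It remains to compare the transcript under $\tilde{\mathbb P}$ with the null. If the second condition in (7) fails, the conditional law of $Y^{(j)}$ given the past is $Q_0^j$. Otherwise, its chi-square divergence from $Q_0^j$ is the left-hand side of Lemma 5 with $F=F_j\mathbf 1\{F_j\le e^{1/\lambda}\}$.

Put $\bar z_j=\mathbb E_\pi[F_jz]$. The discarded part $F_j-F$ has mass at most $\lambda\sqrt k$. Lemma 8(a) therefore gives $|u-\bar z_j|^2\lesssim\lambda k$. By Lemma 2 and (2),
$$\mathcal I_0^j(\Pi^\perp u)\lesssim\mathcal I^j_0(\Pi^\perp\bar z_j)+c/m .$$
The sequence $\bar z_j$ is a martingale, and each $\mathcal I_0^j$ is a fixed convex function. The chain rule, Jensen's inequality, (5), Lemma 8(a) and (8) now give
$$\mathrm{KL}(\tilde{\mathbb P}\|\mathbb P_0)\lesssim c+\tilde{\mathbb E}\,\mathcal I(\Pi^\perp\bar z_{m+1})\lesssim c+S^2/k=2c .$$
By Pinsker's inequality, $\mathrm{TV}(\mathbb P_{\rm mix},\mathbb P_0)\lesssim\sqrt c$. ∎

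## C Proofs of the upper bounds

The alphabet is again $[d]$. Put $\Delta=q-q_0$ and $s_0=\rho/\sqrt d$, so that $|\Delta|\ge s_0$ under the alternative. We write $N$ for a server's vector of counts. Every server releases one statistic, with Laplace noise scaled to its $\ell_1$ sensitivity divided by $\epsilon_j$. All protocols are therefore private with $\delta_j=0$ [13].

### C.1 Combining local tests

Consider a server with $n\ge2$. Put $K=\lceil n/d\rceil$ and $W=\sum_x(K-N_x)_+$. This statistic has sensitivity one. Define
$$v=n(n\wedge d)/d,\qquad g=\min\{n\rho,\ n\rho^2\sqrt{v/d}\},\qquad D(q)=\mathbb E_qW-\mathbb E_{q_0}W .$$
We claim that $D(q)\gtrsim g$ under the alternative, and that $\operatorname{Var}_qW\lesssim v+D(q)$ for all $q$.

The function $\phi(y)=\mathbb E(K-\mathrm{Bin}(n,y))_+$ is convex, with
$$\phi''(y)=n(n-1)\,\mathbb P(\mathrm{Bin}(n-2,y)=K-1).$$
Put $\beta=1\wedge\sqrt{d/n}$. On $[1/d-\beta/(2d),1/d]$ we have $\phi''\gtrsim n^2\beta$. This is immediate for $n\le d$, and follows from Stirling's formula for $n>d$.

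Let $B(y)=\phi(1/d-y)-\phi(1/d)+y\phi'(1/d)$. This function is nonnegative and convex, and it is increasing for $y\ge0$. The negative entries of $\Delta$ have total size at least $\rho/2$. By Jensen's inequality,
$$D(q)=\sum_xB(-\Delta(x))\ge d\,B\big(\rho/(2d)\big)\gtrsim n^2\beta\min\{\rho^2,\beta\rho\}/d\gtrsim g .$$

For $n>d$, the Efron–Stein inequality gives $\operatorname{Var}W\lesssim n=v$. For $n\le d$, $W$ equals a constant plus $W'=n-\#\{\text{distinct symbols}\}$. Deleting a record changes $W'$ by one if its symbol is repeated, and by zero otherwise. Efron–Stein then gives $\operatorname{Var}W\le2\mathbb E_qW'\le v+2D(q)$. This proves the claim.

Each server with $n_j\ge2$ releases its value of $W-\mathbb E_{q_0}W$ with noise. Sum the releases with weights $g_j/(v_j+\epsilon_j^{-2})$, and put
$$E=\sum_j\frac{g_j^2}{v_j+\epsilon_j^{-2}} .$$
Each weight is at most $\sqrt E$. Under the null, the sum has mean zero and variance $O(E)$. Under the alternative, it has mean $\bar D\gtrsim E$ and variance $O(E+\sqrt E\bar D)$. Chebyshev's inequality gives risk at most $\alpha$ once $E$ is large.

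Let $\ell_j$ be the $j$-th term of $\mathcal L$. Substitution shows that the $j$-th term of $E$ is at least a constant times $\ell_j\wedge\sqrt{\ell_j}$. The test therefore succeeds whenever $\sum_{j:n_j\ge2}\ell_j\ge C_1$, for some constant $C_1\ge1$. It uses no shared randomness.

### C.2 Proof of Theorem 1, part 1, and of Corollary 1

By C.1, we may assume that $\sum_{j:n_j\ge2}\ell_j<C_1$. Put $w_j=\gamma_jn_j$ and $a_j=w_js_0^2$. Since $\ell_j\ge a_j\wedge a_j^2$, we have $a_j\le C_1$ when $n_j\ge2$. When $n_j=1$, we have $\ell_j\le a_j\le1$. Since $\mathcal C\ge(\sum_ja_j)^2-\sum_ja_j^2$, a large value of $\mathcal L$ now implies a large value of $\mathcal C$. We may thus assume that $\mathcal C$ is large and that $w_{\max}=\max_jw_j\le C_1/s_0^2$.

Round each $t_j$ down to a power of two. Put $t_{ij}=t_i\wedge t_j$ and $V=\sum_{i\ne j}w_iw_jt_{ij}$, so that $s_0^4V\asymp\mathcal C$.

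The shared randomness assigns to each symbol $x$ a uniform bit string $h(x)$ and a multiplier $\xi(x)$ uniform on $[-1,1]$, all independently. Server $j$ groups symbols by the first $\log_2t_j$ bits of $h$. It releases the sum of $\xi(X_a)$ over its records in each group, which has sensitivity two.

Let $\chi_l$ be the Walsh functions in their usual order, and put $\varphi_l(x)=\xi(x)\chi_l(h(x))$. The release gives unbiased estimates $\hat b_{jl}$ of $b_l=\langle\varphi_l,\Delta\rangle$ for $0\le l<t_j$. Given $(h,\xi)$, their covariance matrix is at most
$$\frac{\mathsf G}{n_j}+\frac{16}{w_j}I,\qquad\mathsf G_{ll'}=\sum_xq(x)\varphi_l(x)\varphi_{l'}(x).$$
The test statistic is
$$Z=\sum_{i\ne j}w_iw_j\sum_{l<t_{ij}}\hat b_{il}\hat b_{jl}.$$

*Mean.* Put $s=|\Delta|$. The conditional mean of $Z$ is $\sum_lV_lb_l^2$, with deterministic weights $V_l\ge0$ that sum to $V$. Given $h$, each $b_l$ is log-concave with variance $s^2/3$, so its density is $O(1/s)$. Apply Markov's inequality to the total weight of the indices with small $|b_l|$. With probability at least $1-\alpha/4$, the conditional mean is at least $c_\alpha s^2V$.

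*Variance.* We average the conditional variance over $(h,\xi)$. The leading $t\times t$ block of $\mathsf G$ has expected squared Frobenius norm at most $t+t^2|q|^2\le t(2+ds^2)$. The degenerate part of $Z$ thus contributes $O(V(1+ds^2))$.

For the linear part, put $A_{jl}=\sum_{i\ne j:\,t_i>l}w_i$ for $l<t_j$, and $A_j=\sum_lA_{jl}$. Then $\sum_jw_jA_j=V$. Orthogonality of the Walsh functions gives
$$\mathbb E\Big(\sum_lA_{jl}b_l\varphi_l(x)\Big)^2\le s^2\sum_lA_{jl}^2+\Delta(x)^2A_j^2 .$$
Also $\sum_xq(x)\Delta(x)^2\le s^2/d+s^3$ and $A_j^2\le d\sum_lA_{jl}^2$. The linear part therefore contributes at most a constant times
$$s^2\sum_{j,l}w_jA_{jl}^2+s^3\sum_j\gamma_jw_jA_j^2 .$$
We have $A_{jl}\le\sum_iw_i\le\sqrt V+w_{\max}$. Expanding $A_j^2$, and using $t_{ij}t_{i'j}\le d\,t_{ii'}$ and $\gamma_jt_j\le w_j$, gives $\gamma_jA_j^2\le(d+w_{\max})V$. The averaged variance is thus at most a constant times
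$$V(1+ds^2)+s^2V(\sqrt V+w_{\max})+s^3V^{3/2}\sqrt{d+w_{\max}} .$$
Under the null, this equals $V$. Under the alternative, it is $O(s^4V^2/\sqrt{\mathcal C})$, because $s\ge s_0$ and $d+w_{\max}\lesssim s_0^{-2}$. Rejecting when $Z\ge c_\alpha s_0^2V/2$ gives risk at most $\alpha$ for large $\mathcal C$. ∎

For identical servers, $\mathcal L$ crosses one at $\rho^2\asymp r_{\rm loc}$. When $m\ge2$, $\mathcal C$ crosses one at $\rho^2\asymp r_{\rm SR}$. Write
$$r_{\rm loc}=\frac dn\Big(\frac1{\sqrt{md}}+\frac1{\sqrt{mT(n\wedge d)}}+\frac1{mTd}\Big).\tag{9}$$
Each denominator in parentheses is at least a constant times $\gamma\sqrt t$. Hence $r_{\rm loc}\lesssim r_{\rm SR}$ for bounded $m$, which covers $m=1$. This proves Corollary 1. ∎

### C.3 Proof of Theorem 2, part 1

If $\rho^2\ge Cr_{\rm loc}$, use C.1. We may therefore assume $\rho^2\ge C\Lambda r_{\rm LR}$. By the last paragraph of C.2, we may also assume that $m$ exceeds any fixed constant.

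Partition $[d]$ into bins $B_1,\dots,B_t$ of size at most $\lceil d/t\rceil$. Then $q(B_i)\lesssim1/t$ for $q\in\mathcal F_R$. Given functions $\varphi_1,\dots,\varphi_p$ of modulus one, with $p\lesssim\sqrt m$, put
$$b_{il}=\sum_{x\in B_i}\varphi_l(x)\Delta(x).$$

*A linear test.* Divide half of the servers into $2p$ groups of size of order $m/p$, with two groups for each $l$. A server assigned to $l$ releases, for each bin, the real and imaginary parts of the sum of $\varphi_l(X_a)$ over its records in that bin. This has bounded sensitivity.

We obtain two independent unbiased estimates of $b$, each with covariance at most $\sigma^2I$, where $\sigma^2\lesssim p/(\mu nt)$. Their real inner product has mean $|b|^2$ and variance $O(pt\sigma^4+\sigma^2|b|^2)$. For a suitable constant $C_2$, this gives a test whose errors are at most $\alpha/4$ whenever
$$|b|^2\ge\tau:=C_2\frac{p^{3/2}}{\mu n\sqrt t}.\tag{10}$$

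**Case 1: $d/t\le\sqrt{\mu\vee1}$.** Take $p=\lceil d/t\rceil$, and use the discrete Fourier basis of length $p$ in each bin. Then $|b|^2=p|\Delta|^2$, and (10) follows from $\rho^2\ge Cr_{\rm SR}\sqrt{d/t}$.

**Case 2: $n^2\le\mu<(d/t)^2$.** Choose a prime $p\ge5$ with $\sqrt\mu\le p\lesssim\sqrt\mu$. From $1\ge\rho^2\ge Cr_{\rm LR}$ we get $d\le\mu^{3/4}n\sqrt t$, and hence $\lceil d/t\rceil\le p^3$.

Label the symbols within each bin by distinct polynomials $f_x$ over $\mathbb F_p$, of degree at most three and with zero constant term. Put $\varphi_l(x)=\exp(2\pi\mathrm i f_x(l)/p)$ for $l\in\mathbb F_p$. For distinct $x,x'$ in the same bin, define
$$A(x,x')=p^{-1/2}\operatorname{Re}\sum_l\varphi_l(x)\overline{\varphi_l(x')},$$
and set all other entries of $A$ to zero. Weil's bound [19, Theorem 5.38] states that the additive character sum of a polynomial of degree $1\le r<p$ has modulus at most $(r-1)\sqrt p$. Hence $|A(x,x')|\le2$.

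For $x\in B_i$,
$$\operatorname{Re}\sum_l\varphi_l(x)\overline{b_{il}}=p\Delta(x)+\sqrt p\,(A\Delta)(x).$$
It follows that
$$|b|^2=p|\Delta|^2+\sqrt p\,\Delta^\top A\Delta,\qquad|A\Delta|_\infty\le|b|+\sqrt p\,R/d.\tag{11}$$

The linear test detects every alternative with $|b|^2\ge\tau$, so suppose that $|b|^2<\tau$. For large $C$ we have $ps_0^2\ge2\tau$. We also have $t\le n\le p$, $n\le d$ and $pt\lesssim d$. Thus (11) gives
$$\Delta^\top A\Delta\le-\tfrac12\sqrt p\,s_0^2,\qquad|A\Delta|_\infty\lesssim(nt)^{-1/2}.\tag{12}$$

The remaining servers test for this negative value, using
$$W=\sum_{a\ne a'}(e_{X_a}-q_0)^\top A(e_{X_{a'}}-q_0).$$
Its mean is $n(n-1)\Delta^\top A\Delta$. Since $A$ vanishes between different bins, Hoeffding's decomposition gives
$$\operatorname{Var}W\lesssim n^2/t+n^3|A\Delta|_\infty^2\lesssim n^2/t .$$

To control the sensitivity, put $y=N-nq_0$ and $\beta=C_3(n\wedge\log d)\sqrt{n/t}$. Let $\mathcal T$ be the set of samples with $|Ay|_\infty\le\beta$. For a suitable constant $C_3$, we have $\mathbb P(\mathcal T^c)\le d^{-10}$ under the null and under (12). If $n\le\log d$, this holds because $|Ay|_\infty\le4n$ always. Otherwise it follows from Bernstein's inequality and a union bound.

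The statistic $W$ equals $y^\top Ay$ minus a sum of $n$ bounded terms, one for each record. Moreover,
$$y^\top Ay-y'^\top Ay'=(y-y')^\top A(y+y').$$
Hence $W$ is $O(\beta)$-Lipschitz on $\mathcal T$ for the Hamming distance. Extend it to all samples with the same Lipschitz constant, truncate the extension to $[-8n^2,8n^2]$, and release it with noise.

The modification changes the mean by $O(n^2d^{-10})$. This is negligible, since $s_0^2\ge d^{-4}$. Including the noise, the release has variance at most a constant times
$$n^2/t+\beta^2/\epsilon^2\lesssim\Lambda^2n^2/(\gamma t).$$
By (12), the average release has squared signal-to-noise ratio at least a constant times
$$\mu n^2tp\,s_0^4/\Lambda^2\gtrsim C^2 .$$
Reject if the linear test rejects, or if the average release is below $-n(n-1)\sqrt p\,s_0^2/4$. For large $C$, the risk is at most $\alpha$.

**Case 3: $d/t>\sqrt{\mu\vee1}$ and $\mu<n^2$.** Here $m\ge\mu$, $mT\ge\mu t/2$, $d\ge t\sqrt{\mu\vee1}$ and $n\wedge d\ge\sqrt{\mu\vee1}$. Each denominator in the parentheses in (9) is therefore at least a constant times $\mu\sqrt t\,(\mu\vee1)^{-1/4}$. Hence $r_{\rm loc}\lesssim r_{\rm LR}$, and the test of C.1 suffices. ∎

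## D Proof of Corollary 2

*Upper bound.* Put $K=\lceil s\rceil$. On a partition into $d$ equal intervals, $f-1$ is within $O(d^{-s})$ in $L_1$ of a piecewise polynomial of degree less than $K$. Such a polynomial is determined on each interval by its integrals over $K$ equal subintervals. By equivalence of norms in finite dimension, the law obtained by binning into $Kd$ cells satisfies
$$|q-q_0|_1\ge c'\|f-1\|_{L_1}-C'd^{-s}.$$
It also belongs to $\mathcal F_{R^2}$. Apply Corollary 1 or Theorem 2, noting that replacing $d$ by $Kd$ changes the rates by bounded factors. The factor $\Lambda$ arises only in Case 2 above, where $d\le(mn)^2$. Hence $\Lambda\lesssim n\wedge\log(mn)$.

*Lower bound.* Fix a nonzero smooth function $\psi$, supported in $(0,1)$, with $\int\psi=0$ and $|\psi|\le1$. Map a record $(i,\sigma)$ to a point of the $i$-th interval, drawn with density $d(1+\sigma\psi(dx-i+1))$. This map acts on each record separately, so it preserves privacy. It sends $q_\theta$ to
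$$f_\theta(x)=1+\rho\sum_i\theta_i\psi(dx-i+1).$$
Both priors in Appendix B satisfy $|\theta|\le\sqrt d$, $|\theta|_1\ge d/2$ and $\rho|\theta|_\infty\le\kappa$. Consequently $R^{-1}\le f_\theta\le R$, $\|f_\theta-1\|_{L_1}\gtrsim\rho$ and $\|f_\theta-1\|_{H^s}\lesssim\rho d^s$.

Choose $d$ so that $\rho d^s$ is of the order of a small constant, and small enough for the Sobolev bound to be at most $M$. If $\rho^2$ is a sufficiently small multiple of the stated infimum, it is also a small multiple of the discrete rate at this $d$. The discrete lower bounds then apply. ∎

## E Auxiliary lemmas

The first lemma is a weak form of the Hellinger chain rule; compare [15].

**Lemma 7.** *Let $P,Q$ be laws of $(Y_0,\dots,Y_m)$ under which $Y_0$ has the same distribution. Let $h_j$ be the squared Hellinger distance between their conditional laws of $Y_j$ given the past.*

*(a) If $\sum_jh_j\le\eta$ always, then $H^2(P,Q)\le\eta$.*

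*(b) If $\mathbb E_P\sum_jh_j\le\eta$, then $\mathrm{TV}(P,Q)\le3\eta^{1/3}$.*

**Proof.** For (a), backward induction shows that the conditional Hellinger affinity of $(Y_{j+1},\dots,Y_m)$ is at least $1-\frac12(\eta-\sum_{i\le j}h_i)$.

For (b), let $\tilde Q$ follow $Q$ while $\sum_{i\le j}h_i\le\eta^{2/3}$, and follow $P$ afterwards. By (a), $\mathrm{TV}(\tilde Q,P)\le\eta^{1/3}$. By Markov's inequality, the switch has probability at most $\eta^{1/3}$ under $P$, and hence at most $2\eta^{1/3}$ under $\tilde Q$. This probability bounds $\mathrm{TV}(\tilde Q,Q)$. ∎

**Lemma 8.** *Let $\pi$ be uniform on $\{-1,1\}^d$.*

*(a) If $F\ge0$ and $F_0=\mathbb E_\pi F\le1$, then $|\mathbb E_\pi Fz|^2\le2F_0(\mathbb E_\pi F\log_+F+1)$.*

*(b) If $z\sim\pi$ and $Y\mid z\sim P_z$, then $\mathrm{MI}(z;Y)\le\frac12\sum_i\mathbb E_\pi H^2(P_z,P_{z^{\oplus i}})$.*

*(c) For $r\ge2$, $\|\sum_Ac_Az^A\|_r^2\le\sum_A(r-1)^{|A|}c_A^2$.*

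**Proof.** Part (a) follows from the chain rule and Pinsker's inequality, applied to the density $F/F_0$. Part (b) is the logarithmic Sobolev inequality on the cube, applied to $z\mapsto\sqrt{dP_z(y)}$ and integrated over $y$. Part (c) is Bonami's hypercontractive inequality. For the last two, see [21, Chapters 9 and 10]. ∎
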